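\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\begin{document}
\title{Augmentations and Rulings of Legendrian Links in Stein Fillable Contact $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a Legendrian link in the boundary of an arbitrary Weinstein $4$-manifold $X$. We define normal rulings of $\Lambda$ in a handle diagram of $X$, and prove that one exists exactly when the Chekanov--Eliashberg algebra of $\Lambda$ has an augmentation of finite type to a given field. The existence of such an augmentation is therefore independent of the field. The finiteness condition can be dropped when the algebra of the attaching link is acyclic, which includes $\#^k(S^1\times S^2)$ and all Legendrian surgeries on stabilized links, and for the standard fillings of all tight lens spaces. An example shows that it cannot be dropped in general. We also characterize the attaching links whose algebra has a finite-dimensional even graded representation.
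\end{abstract}

\maketitle

\section{Introduction}

Whether the differential graded algebra (DGA) that Chekanov \cite{Che} and Eliashberg \cite{Eli} attach to a Legendrian link has an augmentation is a question about polynomial equations. Whether its front has a normal ruling, in the sense of Chekanov--Pushkar \cite{CP} and Fuchs \cite{Fu}, is a combinatorial question. For knots in $\R^3$ and the field $\Z/2$ the two have the same answer, by work of Fuchs \cite{Fu}, Fuchs--Ishkhanov \cite{FI} and Sabloff \cite{Sa}. Leverson extended this to all fields \cite{Le1}, and then to the DGA of Ekholm and Ng \cite{EN}.

\begin{thm}[{\cite[Theorem 1.3]{Le2}}]\label{thm:Lev}
The DGA of an $s$-component Legendrian link in $\#^k(S^1\times S^2)$ has a $\rho$-graded augmentation $\epsilon$ to a field $F$ exactly when its front has a $\rho$-graded normal ruling. For even $\rho$, every such $\epsilon$ satisfies $\epsilon(t_1\cdots t_s)=(-1)^s$.
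\end{thm}

There are versions of the correspondence for the solid torus \cite{LaR,Le2} and for Legendrian graphs \cite{ABK}, and counting versions \cite{HR,ABS}.

The manifolds $\#^k(S^1\times S^2)$ bound the Weinstein $4$-manifolds without $2$-handles. In this paper we allow $2$-handles. Every connected Weinstein (Stein) $4$-manifold $X$ is obtained by attaching them along a Legendrian link $\Gamma\subset\#^k(S^1\times S^2)$, and a Legendrian link $\Lambda\subset\partial X$ can be drawn in the complement of $\Gamma$ \cite{Go}. Following Bourgeois, Ekholm and Eliashberg \cite{BEE}, its DGA $\A(\Lambda;X)$ consists of the words in the Reeb chords of $\Lambda\cup\Gamma$ that begin and end on $\Lambda$. Every augmentation of $\A(\Lambda;X)$ extends to a module over the DGA of $\Lambda\cup\Gamma$. We say that it has \emph{finite type} if this module can be chosen to have finite-dimensional homology.

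A \emph{normal ruling of $(\Lambda,\Gamma)$} will be a normal ruling of $\Lambda$ together with some parallel copies of the components of $\Gamma$, in which the copies satisfy an interlacing condition (Definition~\ref{def:ruling}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be any Weinstein $4$-manifold, with attaching link $\Gamma$, and let $\Lambda\subset\partial X$ be a Legendrian link with $s\geq1$ components. For every field $F$, the DGA $\A(\Lambda;X)$ has a $\rho$-graded augmentation of finite type to $F$ if and only if $(\Lambda,\Gamma)$ has a $\rho$-graded normal ruling. In that case it has one that is defined over $\Z$. If $\rho$ is even, every $\rho$-graded augmentation of finite type satisfies $\epsilon(t_1)\cdots\epsilon(t_s)=(-1)^s$.
\end{thm}

When $\Gamma$ is empty, every augmentation has finite type and this is Theorem~\ref{thm:Lev}. The finiteness condition is unnecessary for many other $X$. Let $\Ch_F(\Gamma)$ be the quotient of Ng's characteristic algebra \cite{Ng} defined in \S\ref{sec:arbitrary}.

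\begin{thm}\label{thm:all}
If $\Ch_F(\Gamma)$ is finite-dimensional, then Theorem~\ref{thm:main} holds over $F$, for all $\Lambda\subset\partial X$, with the words ``of finite type'' deleted. This applies in particular
\begin{enumerate}
\item when the DGA of the attaching link is acyclic over $F$, for instance when every component of $\Gamma$ is stabilized;
\item to the linear plumbing filling of every tight contact structure on every lens space.
\end{enumerate}
On the other hand, there are a Weinstein $4$-manifold and a knot in its boundary which has no normal ruling, but has a graded augmentation with $\epsilon(t)=\tau$ for every field $F$ and every $\tau\in F^*$.
\end{thm}

So both assertions of Theorem~\ref{thm:main} fail for general $X$ without the finiteness condition. We do not decide whether, for general $X$, the existence of an arbitrary augmentation is independent of the field.

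The difficulty in Theorem~\ref{thm:main} is that a $2$-handle carries a vector space of arbitrary dimension, on which $t$ must act by the \emph{scalar} $-1$. The closest earlier results are those of Ng--Rutherford \cite{NR} and Leverson--Rutherford \cite{LeR}, from which we take the idea of studying representations through rulings of satellites. They treat representations in which $t$ lies in a set of matrices determined by the pattern. For parallel copies this says only that $t$ is triangular, which is not enough (Example~\ref{ex:braid}). A triangular matrix with distinct eigenvalues is diagonalizable, and Mellit's cell decompositions of character varieties \cite{Me} exploit this, but here all the eigenvalues are equal. Instead we let the representation choose its own flag, one step at a time. The flag is chosen so that the off-diagonal entries of $t$ can later be cancelled by local automorphisms, and this can be done over $\Z$.

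Leverson deduced from Theorem~\ref{thm:Lev} that a graded normal ruling of $\Gamma$ forces the symplectic homology $SH(X)$ to be nonzero \cite[Corollary 1.4]{Le2}. Running our argument with $\Lambda$ empty extends this.

\begin{cor}\label{cor:SH}
Let $\rho$ be even. The DGA of the attaching link has a nonzero finite-dimensional $\rho$-graded representation over $F$ if and only if $(\emptyset,\Gamma)$ has a $\rho$-graded normal ruling with at least one copy. The set of graded dimension vectors of these representations does not depend on $F$. If there is such a ruling with $\rho=0$, then $SH(X)\neq0$.
\end{cor}

\subsection{Outline of the article}
The DGAs and the new rulings are defined in \S\ref{sec:background}. In \S\ref{sec:MCS} we translate representations into sequences of chain complexes. The two directions of Theorem~\ref{thm:main} occupy \S\ref{sec:augToRuling} and \S\ref{sec:rulingToAug}. Theorem~\ref{thm:all} is proved in \S\ref{sec:arbitrary}, and Corollary~\ref{cor:SH} in the Appendix.

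\section{Background Material}\label{sec:background}

All maps act on the right, so $fg$ means $f$ followed by $g$. We write $E_\ell(z)$ for the identity matrix with an extra entry $z$ in position $(\ell,\ell+1)$, and $S_\ell$ for the matrix of the transposition $\tau_\ell=(\ell\ \ \ell+1)$.

\subsection{Legendrian links in $\#^k(S^1\times S^2)$}
Let $L$ be an oriented Legendrian link with front in Gompf standard form \cite{Go}. The front lies over $0\le x\le A$, and its strands at the two ends are divided into $k$ consecutive groups, one for each $1$-handle. We identify $x=0$ with $x=A$, so that the front lies over a circle. The crossings and cusps are the {\bf singularities}; we assume that their $x$-coordinates are distinct and nonzero. They cut the circle into the {\bf intervals} of the front. Over each interval we number the strands from top to bottom. Put $o_i=1$ if strand $i$ is oriented to the right, and $o_i=-1$ otherwise.

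Fix $\rho\geq0$ dividing twice the rotation number of every component. A {\bf Maslov potential} $m$ is a $\Z/\rho$-valued function on the strands which is constant along $L$ away from cusps and satisfies $m(\ell)=m(\ell+1)+1$ at a cusp of strands $\ell,\ell+1$. When $\rho$ is even and we form a DGA, we require $(-1)^{m(i)}=o_i$. All gradings are by $\Z/\rho$, and ``graded'' augmentations and rulings are those with $\rho=0$.

\subsection{Definition of the DGA}
We use the DGA of \cite{EN}, with the sign conventions of \cite{Le2}, in its fully noncommutative form. Choose a base point on each component $K$. The ring $\A(L)$ is freely generated by orthogonal idempotents $e_K$ with sum $1$, invertible elements $t_K\in e_K\A(L)e_K$, and the Reeb chords. A chord with upper end on $K$ and lower end on $K'$ lies in $e_K\A(L)e_{K'}$. The chords are:
\begin{itemize}
\item the crossings, of degree $m(\ell)-m(\ell+1)$, where $\ell,\ell+1$ are the crossing strands as numbered on the left;
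\item the right cusps, of degree $1$;
\item for strands $i,j$ in the same $1$-handle, chords $b_{ij}$ and $c^0_{ij}$ if $i<j$, and $c^p_{ij}$ for all $p\geq1$. Their degrees are $|b_{ij}|=m(i)-m(j)$ and $|c^p_{ij}|=2p-1+m(i)-m(j)$.
\end{itemize}
The $t_K$ have degree $0$ and are cycles. In signs $(-1)^{|a|}$ we use the parity given by the same formulas with $(-1)^{m(i)}$ replaced by $o_i$. It is defined even when $\rho$ is odd.

The differential counts immersed disks in the resolution of the front. As in \cite{Si}, \cite{NRSSZ} and \cite[\S6]{Le2}, we record it by cutting the disks along vertical lines. Let $Q_x$ be the strictly upper triangular matrix whose $(i,j)$ entry is $o_i$ times the signed sum of the words of the half-disks to the left of $x$ that end on the segment from strand $i$ to strand $j$. For a $1$-handle $H$, form the matrices $Q^p_H=(o_ic^p_{ij})$ and $B_H=(b_{ij})$. Below, $Q$ and $Q'$ are the matrices to the left and right of the feature in question, and $1$ stands for the appropriate idempotent.
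\begin{enumerate}
\item[(D0)] $Q_0=\bigoplus_HQ^0_H$, and $(\partial c^p_{ij})=\delta_{p1}I+\sum_{n=0}^pQ_H^nQ_H^{p-n}$.
\item[(D1)] At a base point on strand $\ell$, $Q'=T^{-1}QT$, where $T$ is diagonal with entry $t_K^{o_\ell}$ in position $\ell$ and $1$ elsewhere.
\item[(D2)] At a left cusp, two rows and columns are inserted. Their only nonzero entry is $Q'_{\ell,\ell+1}=o_\ell$.
\item[(D3)] At a crossing $a$, $\partial a=o_\ell Q_{\ell,\ell+1}$ and $Q'=(E_\ell(a)S_\ell)^{-1}\widehat Q\,E_\ell(a)S_\ell$, where $\widehat Q$ is $Q$ with its $(\ell,\ell+1)$ entry set to zero.
\item[(D4)] At a right cusp $a$, $\partial a=1+o_\ell Q_{\ell,\ell+1}$. With $\bar Q=E_\ell(a)^{-1}QE_\ell(a)$, and before renumbering,
\[Q'_{ij}=\bar Q_{ij}+o_\ell\,\bar Q_{i,\ell+1}\bar Q_{\ell j}\qquad(i,j\neq\ell,\ell+1).\]
\item[(D5)] $(o_i\,\partial b_{ij})=(Q_A)_H(I+B_H)-(I+B_H)Q^0_H$, where $(Q_A)_H$ is the diagonal block of $Q_A$ belonging to $H$.
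\end{enumerate}
Formula (D3) says that a half-disk may have a corner at the top or bottom quadrant of a crossing. A resolved right cusp is a crossing followed by a smooth turn, around which two half-disks may join; this gives (D4). The formulas show that the chords can be listed in a sequence so that the differential of each involves only earlier ones.

A {\bf representation} of $\A(L)$ over $R$, where $R$ is $\Z$ or a field, is a graded right action on $V=\bigoplus_KV_K$ in which the image of $\partial$ acts by zero. Here each $V_K=Ve_K$ is a graded free $R$-module, possibly of infinite rank. The $\rho$-graded augmentations in Theorem~\ref{thm:Lev} are the representations with every $V_K$ equal to $F$ in degree $0$.

\subsection{The DGA and augmentations in $\partial X$}
Let $L=\Lambda\cup\Gamma$, with front $D$. Let $\A(\Lambda,\Gamma)$ be the quotient of $\A(L)$ by the relations $t_K=-e_K$ for $K\subset\Gamma$. In our conventions this is the value given by the spin structure that extends over the $2$-handle. The {\bf DGA of the attaching link} is $\A(\emptyset,\Gamma)$. With $e=\sum_{K\subset\Lambda}e_K$, put
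\[\A(\Lambda;X)=e\,\A(\Lambda,\Gamma)\,e .\]
This is the model from \cite[\S5]{BEE} for the DGA of $\Lambda$ in the boundary of $X$, and we take it as the definition.

\begin{defn}
A {\bf $\rho$-graded augmentation} $\epsilon$ of $\A(\Lambda;X)$ to $F$ is a graded right action on $F^s$, with one line in degree $0$ for each component of $\Lambda$, in which the image of $\partial$ acts by zero. Equivalently, $\epsilon$ assigns elements of $F$ to words, multiplicatively and with $\epsilon(e_K)=1$, and vanishes on boundaries and on words of nonzero degree.

A {\bf module} over $\A(\Lambda,\Gamma)$ is a graded $F$-vector space $M$ with a graded right action and an operator $\delta$ of degree $-1$ such that $\delta^2=0$ and
\begin{equation}\label{eq:module}
(va)\delta=(-1)^{|a|}\big((v\delta)a+v\,\partial a\big).
\end{equation}
It {\bf extends} $\epsilon$ if $Me=F^s$ with the action $\epsilon$, and $\delta$ vanishes on $Me$. We say that $\epsilon$ has {\bf finite type} if some extension has finite-dimensional homology.
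\end{defn}

For even $\rho$, changing the sign of $\delta$ on odd elements turns \eqref{eq:module} into the usual Leibniz rule. The form above also makes sense for odd $\rho$. Every $\epsilon$ has the extension
\begin{equation}\label{eq:induced}
F^s\otimes_{\A(\Lambda;X)}e\A(\Lambda,\Gamma),\qquad (v\otimes w)\delta=(-1)^{|w|}v\otimes\partial w .
\end{equation}

\subsection{Normal rulings in $\partial X$}
Two disjoint pairs of strands are {\bf interlaced} if exactly one strand of the second lies between the strands of the first. A {\bf normal ruling} of a front \cite{Le2} is a fixed-point-free involution $\sigma$ of the strands over each interval, subject to the following conditions.
\begin{itemize}
\item The two strands of a cusp are paired, and the other pairs are the same on both sides of the cusp.
\item The strands $\ell,\ell+1$ of a crossing are not paired, and the involutions on its two sides satisfy $\sigma'=\tau_\ell\sigma\tau_\ell$ or $\sigma'=\sigma$. In the second case, called a {\bf switch}, the pairs of $\ell$ and $\ell+1$ are not interlaced.
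\item Strands paired at $x=0$ pass through the same $1$-handle.
\end{itemize}
The ruling is {\bf $\rho$-graded} if $m(i)=m(j)+1$ whenever $i<j$ are paired. This is the form of the condition used in \cite{NR}. It forces switches to have degree $0$ in $\Z/\rho$, and it also constrains pairs that never meet at a cusp.

A {\bf cabling sequence} for $(\Lambda,\Gamma)$ is a sequence of fronts $D_0,\dots,D_r$ of the following kind. The front $D_0$ is $D$ with some components of $\Gamma$, possibly none or all, deleted. The front $D_n$ is obtained from $D_{n-1}$ by replacing one component $K_n\not\subset\Lambda$ with two very close vertical translates, $K_n^+$ above $K_n^-$, and perturbing so that the singularities have distinct $x$-coordinates. A strand $i$ of $K_n$ becomes two strands $i^+,i^-$.

Each singularity of $D_{n-1}$ becomes a {\bf cluster} of singularities of $D_n$. A crossing becomes one, two or four crossings, and a cusp of $K_n$ becomes two cusps and one crossing. We identify the intervals of $D_{n-1}$ with the intervals of $D_n$ between clusters. In this way each interval of $D_n$ is an interval of $D_r$, and each strand of $D_n$ over it has a set of consecutive {\bf descendants} in $D_r$. The components of $D_r$ outside $\Lambda$ are the {\bf copies}. They inherit their orientations from $\Gamma$.

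\begin{defn}\label{def:ruling}
A {\bf $\rho$-graded normal ruling of $(\Lambda,\Gamma)$} consists of a cabling sequence, an arbitrary Maslov potential on the copies, and a $\rho$-graded normal ruling $\sigma$ of $D_r$, such that the following hold for $1\le n\le r$.
\begin{enumerate}
\item[(R1)] Over every interval of $D_{n-1}$, no two descendants of the same strand of $D_{n-1}$ are paired.
\item[(R2)] Over some interval of $D_{n-1}$ there is a strand $i$ of $K_n$ with this property: if $p$ descends from $i^+$, $q$ descends from $i^-$ and $m(p)=m(q)$, then the pairs of $p$ and $q$ are interlaced, and $\sigma(p)$ and $\sigma(q)$ descend from different strands of $D_{n-1}$.
\end{enumerate}
\end{defn}

\begin{ex}\label{ex:braid}
Let $k=1$ and let $\Gamma$ be a single horizontal strand, so that $X$ is the ball. Let $\Lambda$ be a two-strand braid with $n$ crossings, running through the handle above $\Gamma$. By (R1), a ruling must use exactly two copies. Number them $3,4$ and the strands of $\Lambda$ by $1,2$.

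For $n=3$, take $\sigma=(13)(24)$ at $x=0$ and switch at the middle crossing. Condition (R2) holds at $x=0$, so this is a ruling of $(\Lambda,\Gamma)$. For $n=1$ the crossing has to be a switch, so $\sigma=(14)(23)$ everywhere. This is a normal ruling of the cable satisfying (R1), but (R2) fails. By Theorem~\ref{thm:all}, this knot has no augmentation.
\end{ex}

\section{Correspondence between representations and Morse complex sequences}\label{sec:MCS}

Morse complex sequences originate with Pushkar and were developed by Henry \cite{He} and Henry--Rutherford \cite{HR}. We need them in arbitrary rank and in the presence of $1$-handles.

\subsection{Triangular complexes}
A {\bf triangular complex} is a sum $C=V_1\oplus\dots\oplus V_N$ of graded free $R$-modules, with a differential $d$ of degree $-1$ whose entries $d_{ij}:V_i\to V_j$ vanish unless $i<j$. A map $g$ between two such sums is {\bf triangular} if it has degree $0$, $g_{ij}=0$ for $i>j$, and every $g_{ii}$ is invertible. It is {\bf unipotent} if moreover every $g_{ii}=1$. A {\bf triangular isomorphism} is a triangular chain map. If $d$ vanishes between the members of a consecutive group of summands, we may {\bf merge} the group into one summand and obtain another triangular complex.

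\begin{lem}\label{lem:linear}
\begin{enumerate}
\item[(a)] Every triangular map can be written $g=E_\ell(z)g'$ with $g'_{\ell,\ell+1}=0$, and then $S_\ell g'S_\ell$ is triangular.
\item[(b)] Triangular isomorphisms preserve the vanishing of $d_{\ell,\ell+1}$, and unipotent ones preserve its value.
\item[(c)] If $\lambda=d_{\ell,\ell+1}$ is invertible, then $C$ is unipotently isomorphic to the direct sum of $V_\ell\xrightarrow{\lambda}V_{\ell+1}$ and the complex on the other summands with entries $d_{ij}-d_{i,\ell+1}\lambda^{-1}d_{\ell j}$.
\item[(d)] If the summands are divided into consecutive groups whose subquotient complexes are contractible, then $C$ is unipotently isomorphic to the direct sum of these subquotients.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $z=g_{\ell,\ell+1}g_{\ell+1,\ell+1}^{-1}$. For (b), compare the $(\ell,\ell+1)$ entries of $dg=gd'$. In (c), the isomorphism from the direct sum to $C$ sends $v\in V_i$ with $i<\ell$ to $v-vd_{i,\ell+1}\lambda^{-1}$, sends $v\in V_{\ell+1}$ to $v\lambda^{-1}d$, and fixes the other summands. For (d) it suffices by induction to split off the first group. If $d=\left(\begin{smallmatrix}d_1&f\\0&d_2\end{smallmatrix}\right)$ and $d_1h+hd_1=1$, use $\left(\begin{smallmatrix}1&-hf\\0&1\end{smallmatrix}\right)$.
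\end{proof}

Given a fixed-point-free involution $\sigma$, call $C$ {\bf $\sigma$-standard} if $d_{i,\sigma(i)}$ is invertible whenever $i<\sigma(i)$ and all other entries vanish. The next lemma explains the role of interlacing.

\begin{lem}\label{lem:auto}
Let $C$ be $\sigma$-standard. Suppose that $p<q$, that $\sigma(p),\sigma(q)\notin[p,q]$, and that the pairs of $p$ and $q$ are interlaced. For every $N:V_p\to V_q$ of degree $0$ there is a strictly upper triangular chain map $\nu:C\to C$ of degree $0$ with $\nu_{pq}=N$, whose only other possibly nonzero entry is $\nu_{\sigma(p),\sigma(q)}$.
\end{lem}

\begin{proof}
There are three possible orders. Take
\[\nu_{\sigma(p),\sigma(q)}=\begin{cases}
d_{p,\sigma(p)}^{-1}\,N\,d_{q,\sigma(q)}&\text{if }p<q<\sigma(p)<\sigma(q),\\
d_{\sigma(p),p}\,N\,d_{\sigma(q),q}^{-1}&\text{if }\sigma(p)<\sigma(q)<p<q,\\
0&\text{if }\sigma(q)<p<q<\sigma(p).
\end{cases}\]
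In each case $d\nu=\nu d$.
\end{proof}

\subsection{Morse complex sequences}

\begin{defn}
A {\bf Morse complex sequence} (MCS) on a front is a finite cyclic sequence of triangular complexes, with one summand for each strand, placed in order around the circle. There is at least one over each interval and one, $C^0$, over $x=0$. Consecutive complexes $C,C'$ are separated by at most one singularity, and the following hold.
\begin{enumerate}
\item[(M1)] If no singularity separates them, a triangular isomorphism $C\to C'$ is given.
\item[(M2)] At a crossing, $d_{\ell,\ell+1}=0$ and $C'$ is $C$ with the summands $\ell,\ell+1$ interchanged.
\item[(M3)] At a cusp, the complex with more summands is the direct sum of the other one and a complex $V_\ell\to V_{\ell+1}$ with $d_{\ell,\ell+1}$ invertible.
\item[(M4)] For each $1$-handle $H$, the subquotient $C^0_H$ on the strands through $H$ is contractible.
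\end{enumerate}
\end{defn}

An MCS defines a {\bf transport} of the summands along each oriented component. At a map $g$ of type (M1), strand $i$ is transported by $g_{ii}^{o_i}$. At a cusp traversed downward we use $-d_{\ell,\ell+1}$, and at a cusp traversed upward $d_{\ell,\ell+1}^{-1}$. Elsewhere we use the identity. Transport once around a component is its {\bf monodromy}, an automorphism of degree $0$. Each component has an even number of cusps, so reversing its orientation inverts its monodromy.

\begin{prop}\label{prop:MCS}
Let $V_K$ be graded free $R$-modules of any rank, with automorphisms $T_K$ of degree $0$. The following are equivalent.
\begin{enumerate}
\item $\A(L)$ has a representation on $\bigoplus V_K$ in which $t_K$ acts by $T_K$.
\item The front of $L$ has an MCS with monodromies $T_K$, whose summand on a strand $i$ of $K$ is $V_K$ with degrees raised by $m(i)$.
\end{enumerate}
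When they hold, the representation can be chosen so that the right cusps and the $c^p_{ij}$ with $p\geq2$ act by zero.
\end{prop}

\begin{proof}
(Representation to MCS) Evaluate the matrices $Q_x$ in the representation. By (D0), each $Q_H^0$ is a differential with contraction $-Q^1_H$. Now move to the right. Formula (D1) is a move (M1), and (D2) is a move (M3). In (D3) we have $Q_{\ell,\ell+1}=0$, so it is the unipotent isomorphism $E_\ell(a)$ followed by (M2). In (D4) we have $Q_{\ell,\ell+1}=-o_\ell$, so by Lemma~\ref{lem:linear}(c) it is a unipotent isomorphism followed by (M3). Finally, (D5) and Lemma~\ref{lem:linear}(d) give a unipotent isomorphism from $Q_A$ to $Q_0$, which closes the sequence.

The differential at a cusp is $o_\ell$ on the left and $-o_\ell$ on the right. In all four cases this makes the transport through the cusp the identity. So the only nontrivial transport along $K$ is $T_K$, at the base point.

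(MCS to representation) Insert an identity map at each base point. Identify all the summands along $K$ with $V_K$ by transport, starting just after the base point. Then the map at a base point becomes the matrix $T$ of (D1), all the other maps (M1) become unipotent, and the cusp differentials become $o_\ell$ on the left and $-o_\ell$ on the right.

Let $Q^0_H$ act as the differential $d$ of $C^0_H$, and choose $h$ with $dh+hd=1$. Replacing $h$ by $hdh$, we may assume $h^2=0$. Put $Q^1_H=-h$ and $Q^p_H=0$ for $p\geq2$. Then all the $\partial c^p_{ij}$ act by zero.

We define the action of the other chords from left to right, maintaining a unipotent isomorphism $u$ from $Q_x$ to the current complex of the MCS. Lemma~\ref{lem:linear}(d) provides the first one, $u_0$. At a unipotent move (M1), compose $u$ with it. At a base point, conjugate $u$ by $T$. At a left cusp, extend $u$ by the identity.

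At a crossing or right cusp $a$, Lemma~\ref{lem:linear}(b) shows that $\partial a$ acts by zero. If $a$ is a crossing, write $u=E_\ell(z)u'$ as in Lemma~\ref{lem:linear}(a), let $a$ act by $z$, and continue with $S_\ell u'S_\ell$. If $a$ is a right cusp, let it act by zero. Lemma~\ref{lem:linear}(c) and $u$ give a unipotent isomorphism $Q'\oplus\mathcal E\to C'\oplus\mathcal E$, where $\mathcal E$ is the complex on the two cusp strands. Its component $Q'\to C'$ is a unipotent chain map, and we continue with that.

At $x=A$ we obtain a unipotent isomorphism $uu_0^{-1}$ from $Q_A$ to $Q_0$. Let $I+B_H$ be its diagonal block for $H$. By (D5), the $\partial b_{ij}$ act by zero.
\end{proof}

\begin{lem}\label{lem:product}
Let $\rho$ be even, and consider an MCS over a field in which all summands are one-dimensional. Orient the link so that the strands pointing to the right are those of even degree. Then $\prod_K(-T_K)=1$.
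\end{lem}

\begin{proof}
Take the degrees of the summands modulo $2$ as Maslov potential. Proposition~\ref{prop:MCS} gives a $2$-graded augmentation with $\epsilon(t_K)=T_K$, and the last assertion of Theorem~\ref{thm:Lev} applies to it.
\end{proof}

\section{Augmentation to Ruling}\label{sec:augToRuling}

\subsection{From modules to representations}
The first step is a form of homotopy transfer.

\begin{lem}\label{lem:transfer}
Let $M$ be a module extending an augmentation $\epsilon$. Then its homology $V=\bigoplus_KH(Me_K)$ carries a representation of $\A(\Lambda\cup\Gamma)$ in which $t_K$ acts by $\epsilon(t_K)$ for $K\subset\Lambda$ and by $-1$ for $K\subset\Gamma$.
\end{lem}

\begin{proof}
Write $\phi$ for the action on $M$. Choose cycle representatives $\iota:V\to M$, compatibly with degrees and idempotents. We construct an action $\psi$ on $V$ with $\psi(\partial a)=0$ for all $a$, and maps $\kappa(a):V\to M$ of degree $|a|+1$, such that
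\begin{align}
\kappa(ab)&=\kappa(a)\phi(b)+(-1)^{|a|}\psi(a)\kappa(b),\label{eq:leib}\\
\iota\phi(a)-\psi(a)\iota&=\kappa(\partial a)-(-1)^{|a|}\kappa(a)\delta.\label{eq:htpy}
\end{align}
On the $e_K$ and $t_K^{\pm1}$, let $\psi$ be as stated and let $\kappa=0$. By \eqref{eq:module} and \eqref{eq:leib}, both sides of \eqref{eq:htpy} obey the rule $f(ab)=f(a)\phi(b)+\psi(a)f(b)$. So it is enough to treat the chords one at a time, in an order in which $\partial a$ involves only earlier chords.

For the next chord $a$, put $z=\iota\phi(a)-\kappa(\partial a)$. Using \eqref{eq:module}, and then \eqref{eq:htpy} for $\partial a$, we find
\[z\delta=(-1)^{|a|}\iota\phi(\partial a)-\kappa(\partial a)\delta=(-1)^{|a|}\psi(\partial a)\iota .\]
The image of $\iota$ contains no nonzero boundary, so $\psi(\partial a)=0$ and $z\delta=0$. Thus $z$ takes values in cycles, and we can write $z=\psi(a)\iota-(-1)^{|a|}\kappa(a)\delta$ with $\psi(a)$ and $\kappa(a)$ homogeneous and compatible with the idempotents. This is \eqref{eq:htpy}.
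\end{proof}

By Proposition~\ref{prop:MCS}, an augmentation of finite type therefore gives a finite-dimensional MCS on $D$. Its summand on a strand $i$ of $\Lambda$ is $F$ in degree $m(i)$. Its monodromies are $\epsilon(t_K)$ on $\Lambda$ and $-1$ on $\Gamma$.

\subsection{Multiplicities and splitting}
We use the following form of Barannikov's lemma \cite{Ba}.

\begin{lem}\label{lem:Bar}
A finite-dimensional acyclic triangular complex over a field is triangularly isomorphic to one with graded decompositions $V_i=\bigoplus_{j\neq i}V_{ij}$, in which $d$ maps $V_{ij}$ isomorphically onto $V_{ji}$ for $i<j$ and vanishes on $V_{ij}$ for $i>j$. The {\bf multiplicities} $n_{ij}=\dim V_{ij}$ are invariant under triangular isomorphism. When a group of summands is merged, the multiplicities within the group are zero and the others add.
\end{lem}

\begin{proof}
Barannikov's lemma says that a strictly triangular differential can be brought, by a triangular change of homogeneous basis, to a form in which it matches basis vectors in disjoint pairs and vanishes on the rest. Apply it to a union of homogeneous bases of the $V_i$. By acyclicity every vector is matched. The rank of $d$ on the subquotient $V_a\oplus\dots\oplus V_b$ is invariant, and equals the number of matched pairs lying in it. So there is no pair inside a single summand or inside a group that can be merged, and the $n_{ij}$ are determined by these ranks. After merging, the isomorphism is still triangular and the normal form is still of the stated kind, so the multiplicities add.
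\end{proof}

Suppose that a component $K$ of an MCS has monodromy $-1$, and let $V_i=V^+\oplus V^-$ be a graded decomposition of one of its summands. Since the monodromy is scalar, transport extends this to a decomposition of every summand along $K$, which is respected by the diagonal entries of the maps (M1) and by the cusp differentials. Double $K$, and put $V^\pm$ on $K^\pm$. The maps (M1) remain triangular. An interchange (M2) becomes a succession of interchanges of summands between which $d$ vanishes. A cusp (M3) becomes two cusps and one such interchange.

The result is an MCS on the doubled front with monodromy $-1$ on $K^+$ and on $K^-$. We call this {\bf splitting} $K$. Over the old intervals the complexes do not change; only their summands are subdivided.

\subsection{Construction of the ruling}

\begin{prop}\label{prop:forward}
Suppose that $D$ has a finite-dimensional MCS over $F$ with monodromy $-1$ on $\Gamma$, whose summand on each strand $i$ of $\Lambda$ is $F$ in degree $m(i)$. Then $(\Lambda,\Gamma)$ has a $\rho$-graded normal ruling $\sigma$. Moreover, the MCS can be split into one on $D_r$ in which each $V_p$ is nonzero and concentrated in degree $m(p)$, and $\dim V_p=\dim V_{\sigma(p)}$.
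\end{prop}

\begin{proof}
All the complexes are acyclic, since $C^0$ is and the moves preserve homology. Let $D_0$ be obtained by deleting the components whose summands are zero. Given an MCS on $D_{n-1}$, apply one of the following two steps if possible.

(Splitting by degree) If some $V_i$ is not concentrated in one degree, let $V^-$ be its part in one degree that occurs and $V^+$ the sum of the other parts. Split along $V^+\oplus V^-$.

(Splitting by partner) Suppose that in some complex a strand $i$ has $n_{ij}\neq0$ for at least two values of $j$. List the other strands in the order
\begin{equation}\label{eq:order}
i-1,\ i-2,\ \dots,\ 1,\ N,\ N-1,\ \dots,\ i+1,
\end{equation}
and let $j_0$ be the first with $n_{ij_0}\neq0$. Let $g$ be an isomorphism to the normal form of Lemma~\ref{lem:Bar}. Split along the preimages under $g_{ii}$ of
\[V^+=\bigoplus_{j\neq j_0}V_{ij},\qquad V^-=V_{ij_0}.\]

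In either step $\dim V_i\geq2$, so the component being split is not in $\Lambda$ and has monodromy $-1$. Each step increases the number of components and preserves the sum of their dimensions. So the process stops, at a front $D_r$.

On $D_r$, each $V_p$ is nonzero and lies in a single degree, which we take as $m(p)$. In each complex there is exactly one strand $\sigma(p)$ with $n_{p,\sigma(p)}\neq0$. Thus each complex is triangularly isomorphic to a $\sigma$-standard one, and $\sigma$ depends only on the interval. Paired summands have equal dimensions, and their degrees differ by one as required.

($\sigma$ is a normal ruling of $D_r$) The condition at cusps follows from (M3). The condition at $x=0$ follows from (M4), because a strand of $H$ paired outside $H$ would contribute homology to $C^0_H$.

At a crossing, $C$ and $C'$ become the same complex when the summands $\ell,\ell+1$ are merged. By Lemma~\ref{lem:Bar} these strands are not paired, and $\sigma'$ is $\sigma$ or $\tau_\ell\sigma\tau_\ell$. Suppose that their pairs under $\sigma$ are interlaced, and let $g$ be a triangular isomorphism from a $\sigma$-standard complex to $C$. Replacing $g$ by $(1+\nu)g$, with $\nu$ from Lemma~\ref{lem:auto}, we can arrange that $g_{\ell,\ell+1}=0$. Then $S_\ell gS_\ell$ is a triangular isomorphism from a $\tau_\ell\sigma\tau_\ell$-standard complex to $C'$. So the crossing is not a switch.

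(Conditions (R1) and (R2)) Over an interval of $D_{n-1}$, merging descendants turns the final complexes back into those on $D_{n-1}$. By Lemma~\ref{lem:Bar} this gives (R1). If the $n$-th step was a splitting by degree, (R2) is vacuous.

Otherwise, take the complex and the strand $i$ used in that step, and subdivide only the summand $V_i$. The map $g$ is still triangular. Hence $i^-$ has nonzero multiplicity only with $j_0$, and $i^+$ only with strands that come after $j_0$ in \eqref{eq:order}. This complex is also obtained from the final one by merging. So if $p$ descends from $i^+$ and $q$ from $i^-$, then $\sigma(q)$ descends from $j_0$ and $\sigma(p)$ from a later strand $j$. There are three possibilities:
\[j<j_0<i,\qquad j_0<i<j,\qquad i<j<j_0.\]
They give, respectively,
\[\sigma(p)<\sigma(q)<p<q,\qquad\sigma(q)<p<q<\sigma(p),\qquad p<q<\sigma(p)<\sigma(q).\]
The pairs are interlaced in each case, and (R2) holds.
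\end{proof}

\section{Ruling to Augmentation}\label{sec:rulingToAug}

Fix a $\rho$-graded normal ruling $\sigma$ of $(\Lambda,\Gamma)$. We first build an MCS over $\Z$ on $D_r$, and then undo the cabling.

\subsection{A Morse complex sequence on the cable}
Call an MCS on $D_r$ {\bf adapted} if each $V_p$ is concentrated in degree $m(p)$, and over each interval $I$ one of its complexes, $C_I$, is $\sigma$-standard. Summands are allowed to be zero. Two components of $D_r$ are {\bf adjacent} if a strand of one is somewhere paired with a strand of the other. A {\bf class} is a connected component of the resulting graph.

\begin{lem}\label{lem:base}
Choose one component in each class. There is an adapted MCS over $\Z$, with all summands of rank one, which is a direct sum over the classes and has monodromy $-1$ on every component that was not chosen.
\end{lem}

\begin{proof}
Let $C_I$ have $V_p=\Z$ in degree $m(p)$, and $d_{p,\sigma(p)}=1$ for $p<\sigma(p)$. These complexes satisfy (M4), and they satisfy (M3) at cusps and (M2) at crossings that are not switches.

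At a switch we have $m(\ell)=m(\ell+1)$, and the same complex $C$ stands on both sides. The pairs of $\ell$ and $\ell+1$ become interlaced when these two summands are interchanged. Apply Lemma~\ref{lem:auto} with $N=1$ to the interchanged complex. This gives a chain automorphism $\alpha=S_\ell(1+\nu)S_\ell$ of $C$. Outside its $2\times2$ block in rows and columns $\ell,\ell+1$, it differs from the identity in at most one entry, which joins the two partner strands and lies above the diagonal. The block is
\[\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}0&1\\1&0\end{pmatrix}\begin{pmatrix}1&1\\0&-1\end{pmatrix}.\]
Hence $\alpha=E_\ell(1)S_\ell g$ with $g$ triangular over $\Z$. By Lemma~\ref{lem:linear}(b), this factorization joins $C$ to $C$ by moves (M1), (M2), (M1). The four strands involved lie in one class, so the MCS is a direct sum over the classes.

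All monodromies are $\pm1$. Suppose that distinct components $K,K'$ are paired over $I$. Inserting the automorphism of $C_I$ that is $-1$ on this pair and $1$ elsewhere changes the signs of the monodromies of $K$ and $K'$ and no others. Take a spanning tree of each class, rooted at the chosen component, and correct the signs from the leaves toward the root.
\end{proof}

\subsection{Undoing the cabling}

\begin{prop}\label{prop:backward}
Suppose that $D_r$ has an adapted MCS over $\Z$ with monodromy $-1$ on every copy. Then $D$ has an MCS over $\Z$ with monodromy $-1$ on $\Gamma$, whose summand on each strand is the direct sum of the summands on its descendants.
\end{prop}

\begin{proof}
We show by downward induction on $n$ that $D_n$ has an MCS with monodromy $-1$ outside $\Lambda$ which contains, over each interval $I$ of $D_n$, the complex $C_I$ with descendants merged. This merging is possible by (R1), and we keep the name $C_I$. For $n=0$ this proves the proposition, once we put zero on the deleted components. Assume the claim for some $n\geq1$. We first remove the maps (M1) from inside the clusters of $D_n$, without changing any monodromy.

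(Crossing clusters) Let $C$ be the last complex before the cluster and $C'$ the first after it. The composite $C\to C'$ is a product of triangular maps and interchanges, and no two strands are interchanged twice. We claim that it equals $g_1wg_2$, where $w$ is the product of the interchanges and $g_1,g_2$ are triangular, with the same product of diagonal entries along each strand as before.

Indeed, suppose that an initial part has been written as $g_1wg$ and is followed by $S_\ell$. Lemma~\ref{lem:linear}(a) gives
\[g_1wgS_\ell=g_1\big(wE_\ell(z)w^{-1}\big)\,wS_\ell\,\big(S_\ell g'S_\ell\big).\]
The two strands about to cross have not crossed before, so $wE_\ell(z)w^{-1}$ is unipotent. The claim follows by induction.

Replace the cluster by $C\xrightarrow{g_1}C_1\xrightarrow{w}C_2\xrightarrow{g_2}C'$, where $C_1$ and $C_2$ get their differentials by conjugation and are placed over the adjoining intervals. Both are triangular, and they differ only in the order of their summands. So the differential vanishes between any two strands that cross in the cluster.

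(Cusp clusters) Consider a left cusp of $K_n$, with upper strand $a$ and lower strand $b$. In the cluster, two cusps create strands in the order $a^+,b^+,a^-,b^-$, and then $b^+$ crosses $a^-$. A map between the two cusps can be extended by the identity and moved past the second one. So we may assume that there is a single map $g$, just before the crossing.

Write $g=E_\ell(z)g'$, with $z:V_{b^+}\to V_{a^-}$, and move $g'$ past the crossing by Lemma~\ref{lem:linear}(a). Immediately after the crossing, the $(a^+,a^-)$ entry of the differential is now $\lambda z$, where $\lambda$ is the invertible differential of the upper cusp. The strands $a^+,a^-$ are adjacent there, and the complex is triangularly isomorphic to $C_I$ for the next interval $I$. By (R1) and Lemma~\ref{lem:linear}(b), $\lambda z=0$. Hence $z=0$, and no map remains in the cluster. Right cusps are treated by reflection.

(Merging) Each complex over an interval $I$ of $D_{n-1}$ is triangularly isomorphic to $C_I$. So it has $d_{i^+i^-}=0$ for all strands $i$ of $K_n$, again by (R1) and Lemma~\ref{lem:linear}(b). Merge all these pairs of summands. Each cluster becomes a single move (M2) or (M3), and we obtain an MCS on $D_{n-1}$. The transport along $K_n$ is upper triangular for the decompositions $V_{i^+}\oplus V_{i^-}$, and its diagonal entries are the transports along $K_n^+$ and $K_n^-$.

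(Correcting the monodromy) Let $I$ and $i$ be the interval and strand provided by (R2). The monodromy of $K_n$, based at the summand $V_i$ of $C_I$, has the form
\[-(1+N),\qquad N:V_{i^+}\to V_{i^-}\text{ of degree }0.\]
Its component $N_{pq}$, for descendants $p$ of $i^+$ and $q$ of $i^-$, vanishes unless $m(p)=m(q)$. For such $p$ and $q$, conditions (R1) and (R2) supply the hypotheses of Lemma~\ref{lem:auto}. Let $\nu$ be the sum of the chain maps that the lemma associates with the $N_{pq}$, and put $\alpha=1+\nu$.

Then $\alpha$ is a triangular automorphism of the merged complex $C_I$. By (R2), each extra entry $\nu_{\sigma(p),\sigma(q)}$ joins descendants of different strands of $D_{n-1}$. Therefore
\[\alpha_{ii}=1+N,\qquad \alpha_{jj}=1\quad\text{for every other strand $j$ of }D_{n-1}.\]
Repeat $C_I$ in the sequence, and insert $\alpha^{-o_i}$ between its two occurrences. The monodromy of $K_n$ becomes $-1$, and no other monodromy changes. This completes the induction.
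\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(Augmentation to ruling) Combine Lemma~\ref{lem:transfer} with Propositions~\ref{prop:MCS} and~\ref{prop:forward}.

(Ruling to augmentation) In Lemma~\ref{lem:base}, choose a component of $\Lambda$ in each class that contains one. Replace the summands in all other classes by zero. Every copy now has monodromy $-1$. Propositions~\ref{prop:backward} and~\ref{prop:MCS} give a representation of $\A(\Lambda,\Gamma)$ on a free abelian group $V$ of finite rank, with $V_K=\Z$ in degree $0$ for $K\subset\Lambda$. The action of $\A(\Lambda;X)$ on $Ve$ is an augmentation over $\Z$. For any field $F$, the resulting augmentation to $F$ is extended by $V\otimes F$, so it has finite type.

(Even $\rho$) Take the finite-dimensional MCS associated with $\epsilon$, delete the components with zero summands, and split arbitrarily until every summand is one-dimensional. Each copy has monodromy $-1$, whichever way it is oriented. Lemma~\ref{lem:product} then gives $\prod_{K\subset\Lambda}(-\epsilon(t_K))=1$.
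\end{proof}

\section{Correspondence for arbitrary augmentations}\label{sec:arbitrary}

Let $\Ch_F(\Lambda,\Gamma)$ be the quotient of $\A(\Lambda,\Gamma)\otimes F$ by the two-sided ideal generated by the image of $\partial$, the right cusps, and the $c^p_{ij}$ with $p\geq2$. It is a finitely generated algebra. Put $\Ch_F(\Gamma)=\Ch_F(\emptyset,\Gamma)$. In (D0)--(D5), setting $e_K=0$ has the same effect as deleting the component $K$. In particular
\begin{equation}\label{eq:quot}
\Ch_F(\Lambda,\Gamma)/(e)=\Ch_F(\Gamma).
\end{equation}
The three subsections below together prove Theorem~\ref{thm:all}.

\subsection{Proof of correspondence}

\begin{prop}
Suppose that $\Ch_F(\Gamma)$ is finite-dimensional. For every $\rho$-graded augmentation of $\A(\Lambda;X)$ to $F$, there is one of finite type with the same values on $t_1,\dots,t_s$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to the module \eqref{eq:induced}, and then use the last sentence of Proposition~\ref{prop:MCS}. Neither requires finite dimension. We obtain a graded module $V$ over $\Ch=\Ch_F(\Lambda,\Gamma)$ with $Ve=F^s$ and the given values of the $t_i$.

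By \eqref{eq:quot} there is a finite-dimensional subspace $U\subset\Ch$ containing $1$ with $U+\Ch e\Ch=\Ch$. Since $\Ch$ has finitely many generators $g$, there is a finite-dimensional subspace $W$ with $gU\subset U+\Ch eW$ for all of them. Then $U+\Ch eW$ is a left ideal containing $1$, so it equals $\Ch$. Consequently
\[(Ve)\Ch\subset(Ve)U+(Ve)W\]
is a finite-dimensional graded subrepresentation containing $Ve$. It extends the augmentation given by the action on $Ve$.
\end{proof}

With Theorem~\ref{thm:main}, this proves the first assertion of Theorem~\ref{thm:all}.

\subsection{Stabilized links and lens spaces}
If $\A(\emptyset,\Gamma)\otimes F$ is acyclic, then $1$ is a boundary and $\Ch_F(\Gamma)=0$. By a stabilized component $K$ we mean one with a small zigzag in the front of $\Gamma$; the link $\Lambda$ may pass through it. By (D2) and (D4), the right cusp of the zigzag has $\partial a=e_K$ in $\A(\emptyset,\Gamma)$. This proves (1).

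For (2) we need a short computation. A {\bf clasp} on two adjacent strands consists of a left cusp between them, a crossing $u$ of the upper two strands, a crossing $w$ of the lower two, and a right cusp joining the middle two. Suppose that the upper strand points to the right on both sides. Put a base point with $t=-1$ on the upper branch of the right cusp, and set the chord of that cusp to zero.

Let $P$ be the entry of $Q$ between the two incoming strands. Number the four strands in the clasp by $1,\dots,4$. Just before the right cusp, (D1)--(D3) give
\[Q_{13}=w,\qquad Q_{14}=1,\qquad Q_{23}=uw-P,\qquad Q_{24}=u,\]
and $\partial u=\partial w=0$. By (D4), the relation imposed by the cusp and the outgoing entry $P'$ are
\begin{equation}\label{eq:clasp}
P=1+uw,\qquad P'=1+wu .
\end{equation}
Likewise, if a strand above the clasp has entries $(0,v)$ to the two incoming strands, then it has entries $(0,vu)$ to the two outgoing ones.

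By Giroux \cite{Gi} and Honda \cite{Ho}, every tight contact structure on a lens space is obtained by Legendrian surgery on a chain of standard unknots, some of them stabilized. Draw the chain from left to right with consecutive unknots joined by clasps. The idempotents of the stabilized components vanish in $\Ch_F(\Gamma)$. So $\Ch_F(\Gamma)$ is the product of the algebras of the maximal unstabilized subchains.

For such a subchain of length $n$, equation \eqref{eq:clasp} shows that the algebra is generated by its idempotents and the $u_j,w_j$ with $1\le j<n$, subject to
\[u_1w_1=0,\qquad w_{j-1}u_{j-1}=u_jw_j\quad(1<j<n),\qquad w_{n-1}u_{n-1}=0 .\]
This is the preprojective algebra of type $A_n$, as found by Etg\"u and Lekili \cite{EtL}. Every nonzero word can be rewritten with all its letters $u_j$ before all its letters $w_j$, and there are finitely many composable words of that form. This proves (2).

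\subsection{Augmentations without rulings}

\begin{ex}
Let $k=1$. Let $\Gamma$ be the knot formed by two strands through the handle with one clasp, and let $\Lambda$ be a horizontal strand above it, through the same handle and oriented to the right. Number the strands in the handle by $1,2,3$, with Maslov potentials $0,0,-1$. In every cabling sequence an odd number of strands passes through the handle. So $(\Lambda,\Gamma)$ has no normal ruling for any $\rho$.

Now fix $\tau\in F^*$. Put $V_\Lambda=F$ and $V_\Gamma=F[z]$, both in degree $0$, and let $v:F\to F[z]$ be the inclusion of the constants. Writing polynomials for multiplication operators, set
\[t_\Lambda=\tau,\qquad c^0_{13}=v,\qquad c^0_{23}=z,\qquad u=\tau(1-z),\qquad w=-\tau^{-1},\qquad b_{12}=-v.\]
Then $Q^0$ maps $F\oplus F[z]$ isomorphically onto $F[z]$. Let $Q^1$ be minus the inverse map, and let all other chords act by zero. The relations from (D0) hold.

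We have $1+uw=1+wu=z$. So the relation in \eqref{eq:clasp} holds, and the nonzero entries of $Q_A$ are $(Q_A)_{23}=z$ and
\[(Q_A)_{13}=\tau^{-1}vu=v-vz=c^0_{13}+b_{12}c^0_{23}.\]
These are the relations from (D5). We have defined a graded representation of $\A(\Lambda,\Gamma)$, and its restriction to $V_\Lambda$ is a graded augmentation with $\epsilon(t)=\tau$.
\end{ex}

This completes the proof of Theorem~\ref{thm:all}.

\section*{Appendix}

Propositions~\ref{prop:forward} and~\ref{prop:backward} allow $\Lambda$ to be empty. We use that case here.

\begin{proof}[Proof of Corollary~\ref{cor:SH}]
Let a $\rho$-graded normal ruling of $(\emptyset,\Gamma)$ be given, with $\rho$ even. In the MCS of Lemma~\ref{lem:base}, all components but one in each class have monodromy $-1$. Lemma~\ref{lem:product}, applied over $\mathbb Q$ to the direct summand belonging to that class, shows that the last one does too. Assign any positive integer $n$ to each class, and tensor its summand with $\Z^n$. Propositions~\ref{prop:backward} and~\ref{prop:MCS} give a representation of $\A(\emptyset,\Gamma)$ over $\Z$, and hence over every field. It is nonzero if there is at least one copy.

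Conversely, a nonzero finite-dimensional representation over $F$ gives, by Propositions~\ref{prop:MCS} and~\ref{prop:forward}, a ruling with at least one copy. The dimensions $\dim V_p$ are constant on each class. Using them as the integers $n$, we obtain a representation over $\Z$ in which every $V_K$ has the same graded rank as the one we started with. So the set of graded dimension vectors is independent of $F$.

Finally, let $\rho=0$. A nonzero representation shows that $1$ is not a boundary in $\A(\emptyset,\Gamma)\otimes F$. By the surgery isomorphism \cite{BEE,EL}, the homology of this DGA is the wrapped Floer homology of the cocores of the $2$-handles. Wrapped Floer homology is a unital module over symplectic homology \cite{Ri}, so $SH(X)\neq0$.
\end{proof}

\end{document}
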